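\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title[Freezing central limit theorems]{A short proof of the freezing central limit theorems for multivariate Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessel processes of type $A_{N-1}$ model $N$ particles on the line which repel each other with strength $k$. Andraus and Voit proved a central limit theorem for these processes as $k\to\infty$, with an arbitrary starting distribution, and diagonalized the limiting covariance matrix. We give a short proof of both results. It\^o's formula for the squared distance from the frozen trajectory produces a nonnegative term which, up to explicit factors, is also the error in the linearization of the drift. This yields the limit theorem, with an explicit bound of order $k^{-1/2}$, without densities or Bessel functions. The diagonalization follows from a single matrix identity. The same arguments cover type $B_N$.
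\end{abstract}

\maketitle

\section{Introduction}

Multivariate Bessel processes are diffusions on Weyl chambers which describe $N$ repelling particles of Calogero-Moser-Sutherland type. As the multiplicity $k$ grows, the rescaled particles freeze at the zeros of a Hermite or Laguerre polynomial, with Gaussian fluctuations. For the start at the origin, this central limit theorem (CLT) was obtained by Dumitriu and Edelman \cite{DE} from tridiagonal matrices, and by Voit \cite{V} from the explicit densities. Andraus and Voit \cite{AV2} proved it for the root system $A_{N-1}$ and all starting distributions. They also showed that the inverse covariance matrix $S_N$ has the eigenvalues $1,\ldots,N$, with discrete orthogonal polynomials as eigenvectors. We reprove these two theorems in Sections 2 and 3, and their analogues of type $B_N$ in Section 4.

The proof of the CLT in \cite{AV2} works with the transition densities. It needs a limit theorem for Bessel functions, taken from their Jack polynomial expansion or from \cite{AM}, as well as a global bound on these functions and the density expansion of \cite{V}. Stochastic differential equations (SDEs) have been used for other starting points. Andraus and Voit \cite{AV1} and Voit and Woerner \cite{VW} start at $\sqrt k\,x$ with $x$ in the open chamber, where the linearized drift is bounded. For a fixed starting point the linearized drift has a singularity of order $1/s$ at time $s=0$, and \cite{VW} recovers the covariance matrix in this case only formally. For the start at the origin, Gorin and Kleptsyn \cite{GK} avoid the singularity by expanding the density at a time $\varepsilon>0$ and using the SDE afterwards, while Nakano, Trinh and Wang \cite{NTW} study the fluctuations through the moment processes.

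Our argument is closest to \cite{VW}, from which we take the linearized SDE and its solution by matrix powers. We also use the monotonicity of the drift, a standard tool since C\'epa and L\'epingle \cite{CL}. The point we add is that the nonnegative term which expresses this monotonicity also gives the exact remainder of the linearization. Two applications of It\^o's formula then prove the CLT for all starting points at once, with a rate. We need no prior result for the start at the origin, no law of large numbers, and no cutoff near time $0$. Apart from It\^o calculus and the differential equations of the Hermite and Laguerre polynomials, we only quote the fact that for each fixed $k$ the process solves its SDE.

The eigenvalues of $S_N$ go back to work of Calogero and others; see \cite{ABCOP}. They can be explained by the raising operators of Perelomov \cite{P}, and another short derivation is in \cite[Lemma 3.2]{MS}. To obtain the eigenvectors as orthogonal polynomials we keep the idea of \cite{AV2} that $S_N$ is triangular on polynomials. We replace the power sum computations there by one identity for a double commutator. This identity is a form of the rank one relation of Kazhdan, Kostant and Sternberg \cite{KKS}; compare the relations (I) and (II) in \cite{FV}.

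\section{The central limit theorem in the $A$-case}

Let $N\ge2$ and $k>0$, and put
\[
C_N^A:=\{x\in\mathbb R^N:\ x_1\ge\ldots\ge x_N\},\qquad R_+:=\{e_i-e_j:\ i<j\}.
\]
All sums over $\alpha$ run over $R_+$. The Bessel process $(X_{t,k})_{t\ge0}$ of type $A_{N-1}$ is the diffusion on $C_N^A$ with reflecting boundary and generator
\[
\frac12\Delta+k\sum_{i=1}^N\sum_{j\ne i}\frac1{x_i-x_j}\frac{\partial}{\partial x_i}.
\]
We use its standard description from \cite{CL} and \cite[Theorem 1 and its proof]{D}. For every starting point $x\in C_N^A$, it is the unique continuous $C_N^A$-valued strong solution of
\begin{equation}\label{sde}
X_{t,k}=x+B_t+k\int_0^t\sum_\alpha\frac{\alpha}{\ip{\alpha}{X_{s,k}}}\,ds ,
\end{equation}
where $B$ is a standard Brownian motion in $\mathbb R^N$. Almost surely, $X_{s,k}$ lies in the interior of $C_N^A$ for almost all $s$, and the integral converges absolutely.

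Let $\bz=(z_1,\ldots,z_N)$, $z_1>\ldots>z_N$, consist of the zeros of the Hermite polynomial $H_N$ for the weight $e^{-u^2}$, and let $\delta:=\min_\alpha\ip\alpha\bz$ be their smallest gap. Define the positive definite matrices
\begin{equation}\label{def-S}
S_N:=I+\sum_\alpha\frac{\alpha\alpha^T}{\ip\alpha\bz^2},\qquad \Sigma_N:=S_N^{-1}.
\end{equation}
The entries of $S_N$ are $s_{i,i}=1+\sum_{l\ne i}(z_i-z_l)^{-2}$ and $s_{i,j}=-(z_i-z_j)^{-2}$ for $i\ne j$, so this is the matrix of \cite{V,AV2}. We write $\one:=(1,\ldots,1)^T$, and $\pi_\one$ for the orthogonal projection onto $\mathbb R\one$. The first identity below is due to Stieltjes; see \cite[Section 6.7]{S}.

\begin{lemma}\label{zeros}
We have $\bz=\sum_\alpha\alpha/\ip\alpha\bz$, $\ S_N\one=\one$, and $S_N\bz=2\bz$.
\end{lemma}

\begin{proof}
The equation $H_N''-2uH_N'+2NH_N=0$ gives
\[
z_i=\frac{H_N''(z_i)}{2H_N'(z_i)}=\sum_{j\ne i}\frac1{z_i-z_j}.
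\]
This is the first identity. The others now follow from \eqref{def-S}.
\end{proof}

The next theorem contains Theorems 2.2 and 2.3 of \cite{AV2}.

\begin{theorem}\label{clt-a}
Let $t>0$. There is an $N(0,\Sigma_N)$-distributed random vector $G$, depending only on $B$ and $t$, such that for all $k>0$ and all starting points $x\in C_N^A$,
\begin{equation}\label{rate}
E\,\Bigl\|\frac{X_{t,k}}{\sqrt t}-\sqrt{2k}\,\bz-\pi_\one\Bigl(\frac x{\sqrt t}\Bigr)-G\Bigr\|
\le\frac{N+\|x\|^2/t}{2\delta\sqrt k}.
\end{equation}
In particular, $X_{t,k}/\sqrt t-\sqrt{2k}\,\bz$ tends in distribution to $N(\pi_\one(x/\sqrt t),\Sigma_N)$ as $k\to\infty$.
\end{theorem}

The proof uses that the eigenvalues of $S_N$ on $\one^\perp$ are at least $2$. This is part of Theorem \ref{ev-a}, which depends only on Lemma \ref{zeros}.

\begin{proof}
Put $Y_s:=X_{s,k}-\sqrt{2ks}\,\bz$ and $A:=(S_N-I)/2$. For almost all $s$ the numbers
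\[
a_\alpha:=\ip\alpha{X_{s,k}},\qquad b_\alpha:=\sqrt{2ks}\,\ip\alpha\bz
\]
are positive, and $a_\alpha-b_\alpha=\ip\alpha{Y_s}$. By Lemma \ref{zeros}, the derivative of $\sqrt{2ks}\,\bz$ is $k\sum_\alpha\alpha/b_\alpha$. Hence $Y_0=x$ and
\[
dY_s=dB_s+F_s\,ds,\qquad F_s:=\sum_\alpha k\Bigl(\frac1{a_\alpha}-\frac1{b_\alpha}\Bigr)\alpha .
\]
Let $d_\alpha:=k(a_\alpha-b_\alpha)^2/(a_\alpha b_\alpha)\ge0$ and $D_s:=\sum_\alpha d_\alpha$. The two identities
\[
(a-b)\Bigl(\frac1a-\frac1b\Bigr)=-\frac{(a-b)^2}{ab},\qquad
\frac1a-\frac1b=-\frac{a-b}{b^2}+\frac1b\cdot\frac{(a-b)^2}{ab}
\]
and \eqref{def-S} show that
\begin{equation}\label{key}
\ip{Y_s}{F_s}=-D_s,\qquad F_s=-\frac1sAY_s+\rho_s
\quad\text{with}\quad \rho_s:=\sum_\alpha\frac{d_\alpha}{b_\alpha}\,\alpha .
\end{equation}
As $\alpha\perp\one$, $\|\alpha\|=\sqrt2$, and $b_\alpha\ge\delta\sqrt{2ks}$, we have
\begin{equation}\label{rho}
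\rho_s\in\one^\perp,\qquad \|\rho_s\|\le\frac{D_s}{\delta\sqrt{ks}}.
\end{equation}

By It\^o's formula and the first equation in \eqref{key},
\[
\|Y_t\|^2+2\int_0^tD_s\,ds=\|x\|^2+Nt+2\int_0^t\ip{Y_s}{dB_s}.
\]
Stop when $\|Y\|$ first exceeds $n$, drop the first term, take expectations, and let $n\to\infty$. Monotone convergence gives
\begin{equation}\label{energy}
E\int_0^tD_s\,ds\le\frac{\|x\|^2+Nt}2 .
\end{equation}

Now let $M_s:=(s/t)^A$ for $0<s\le t$, so that $M_s'=M_sA/s$. We have $A\one=0$, and the eigenvalues of $A$ on $\one^\perp$ are at least $1/2$. Thus $M$ extends to an absolutely continuous function on $[0,t]$ with $M_0=\pi_\one$, and $M_s$ has norm at most $\sqrt{s/t}$ on $\one^\perp$. The product rule for $M_sY_s$ and the second equation in \eqref{key} yield
\begin{equation}\label{duhamel}
Y_t=\pi_\one(x)+\int_0^tM_s\,dB_s+\int_0^tM_s\rho_s\,ds .
\end{equation}
The vector $G:=t^{-1/2}\int_0^tM_s\,dB_s$ is centered Gaussian with covariance matrix $\int_0^1u^{S_N-I}\,du=S_N^{-1}$. By \eqref{rho}, $\|M_s\rho_s\|\le D_s/(\delta\sqrt{kt})$. Dividing \eqref{duhamel} by $\sqrt t$ and using \eqref{energy}, we obtain \eqref{rate}.
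\end{proof}

Random starting points need no moment assumption.

\begin{corollary}\label{clt-a-general}
Let $X_{0,k}=\xi$ have an arbitrary distribution on $C_N^A$ which does not depend on $k$, and let $t>0$. As $k\to\infty$, the law of $X_{t,k}/\sqrt t-\sqrt{2k}\,\bz$ tends weakly to the convolution of the law of $\pi_\one(\xi/\sqrt t)$ with $N(0,\Sigma_N)$.
\end{corollary}

\begin{proof}
The starting point $\xi$ is independent of $B$, and hence of $G$. Let $\Delta_k$ be the norm in \eqref{rate} with $\xi$ in place of $x$. Conditioning on $\xi$ and dominated convergence give
\[
E\min(1,\Delta_k)\le E\min\Bigl(1,\frac{N+\|\xi\|^2/t}{2\delta\sqrt k}\Bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Diagonalization of the covariance matrices in the $A$-case}

Let $P_0,\ldots,P_{N-1}$ be the polynomials with $\deg P_m=m$, positive leading coefficients, and $\sum_{i=1}^NP_m(z_i)P_n(z_i)=\delta_{m,n}$. The vectors
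\[
p_m:=(P_m(z_1),\ldots,P_m(z_N))^T\qquad(m=0,\ldots,N-1)
\]
are the columns of an orthogonal matrix $T_N$. We now prove Theorem 3.1 of \cite{AV2}.

\begin{theorem}\label{ev-a}
We have $S_Np_m=(m+1)p_m$ for $m=0,\ldots,N-1$. Consequently, $S_N=T_N\diag(1,\ldots,N)T_N^T$ and $\det S_N=N!$.
\end{theorem}

\begin{proof}
Let $Z:=\diag(z_1,\ldots,z_N)$. Since $(z_i-z_j)^2s_{i,j}=\delta_{i,j}-1$ for all $i,j$,
\begin{equation}\label{comm-a}
S_NZ^2-2ZS_NZ+Z^2S_N=I-\one\one^T.
\end{equation}
Put $v_m:=Z^m\one$ and $V_m:=\operatorname{span}\{v_l:0\le l<m\}$, so that $ZV_m\subset V_{m+1}$. We claim that
\begin{equation}\label{triangular}
S_Nv_m\equiv(m+1)v_m\pmod{V_m}\qquad(m\ge0).
\end{equation}
For $m=0,1$ this is Lemma \ref{zeros}. If it holds for $m$ and $m+1$, then \eqref{comm-a} applied to $v_m$ gives, modulo $V_{m+2}$,
\[
S_Nv_{m+2}\equiv2ZS_Nv_{m+1}-Z^2S_Nv_m\equiv\bigl(2(m+2)-(m+1)\bigr)v_{m+2}=(m+3)v_{m+2}.
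\]

By \eqref{triangular}, the symmetric matrix $S_N-(m+1)I$ maps $V_{m+1}$ into $V_m$. In particular it preserves $V_m$, and hence $V_m^\perp$. It therefore maps $p_m\in V_{m+1}\cap V_m^\perp$ into $V_m\cap V_m^\perp=\{0\}$.
\end{proof}

\begin{remark}
If $\ip\alpha\bz=\delta$, then $4/\delta^2\le\ip\alpha{(S_N-I)\alpha}\le2(N-1)$ by \eqref{def-S} and Theorem \ref{ev-a}. So the right-hand side of \eqref{rate} is at most
\[
\sqrt{\frac{N-1}{8k}}\,\Bigl(N+\frac{\|x\|^2}t\Bigr).
\]
This tends to $0$ even for starting points which depend on $k$, provided that $\|x\|=o(k^{1/4})$.
\end{remark}

\section{The $B$-case}

Fix $\nu>0$. We now work on $C_N^B:=\{x\in\mathbb R^N:\ x_1\ge\ldots\ge x_N\ge0\}$. The set $R_+$ consists of the vectors $e_i\pm e_j$ ($i<j$) with weight $\kappa_\alpha:=1$ and the vectors $e_i$ with weight $\kappa_\alpha:=\nu$. Let $(X_{t,k})_{t\ge0}$ be the Bessel process of type $B_N$ with multiplicity $k=(\beta\nu,\beta)$, $\beta>0$. By \cite[Theorem 1]{D}, for every starting point in $C_N^B$ it solves
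\[
dX_{t,k}=dB_t+\beta\sum_\alpha\frac{\kappa_\alpha\,\alpha}{\ip\alpha{X_{t,k}}}\,dt
\]
in the same sense as in \eqref{sde}.

Define $r=(r_1,\ldots,r_N)$, $r_1>\ldots>r_N>0$, by requiring that the $r_i^2/2$ are the zeros of the Laguerre polynomial $L=L_N^{(\nu-1)}$. As in Lemma \ref{zeros}, the equation $uL''+(\nu-u)L'+NL=0$ gives
\begin{equation}\label{zeros-b}
\sum_{j\ne i}\frac4{r_i^2-r_j^2}=1-\frac{2\nu}{r_i^2}\quad(i=1,\ldots,N),
\qquad\text{that is,}\qquad r=2\sum_\alpha\frac{\kappa_\alpha\,\alpha}{\ip\alpha r}.
\end{equation}
The inverse covariance matrix of \cite{V,AV2} is now
\begin{equation}\label{def-S-b}
S_N:=I+2\sum_\alpha\frac{\kappa_\alpha\,\alpha\alpha^T}{\ip\alpha r^2},
\qquad\text{so that}\quad s_{i,j}=-\frac{8r_ir_j}{(r_i^2-r_j^2)^2}\quad(i\ne j).
\end{equation}
Let $Q_0,\ldots,Q_{N-1}$ be the polynomials with $\deg Q_m=m$, positive leading coefficients, and $\sum_ir_i^2Q_m(r_i^2)Q_n(r_i^2)=\delta_{m,n}$. The following is Theorem 4.3 of \cite{AV2}.

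\begin{theorem}\label{ev-b}
The vectors $q_m:=(r_iQ_m(r_i^2))_{i=1}^N$ satisfy $S_Nq_m=2(m+1)q_m$ for $m=0,\ldots,N-1$. In particular, $\det S_N=2^NN!$.
\end{theorem}

\begin{proof}
Let $Z:=\diag(r_1^2,\ldots,r_N^2)$, $v_m:=Z^mr$, and $V_m:=\operatorname{span}\{v_l:0\le l<m\}$. By \eqref{zeros-b} and \eqref{def-S-b}, we have $S_Nv_0=2v_0$ and
\[
\bigl((S_NZ-ZS_N)r\bigr)_i=8r_i\sum_{j\ne i}\frac{r_j^2}{r_i^2-r_j^2}=2r_i^3-4(2N+\nu-2)r_i .
\]
Thus $S_Nv_1\equiv4v_1$ modulo $V_1$. In place of \eqref{comm-a} we have
\[
S_NZ^2-2ZS_NZ+Z^2S_N=8(Z-rr^T),
\]
and the right-hand side maps $v_m$ into $V_{m+2}$. The induction in the proof of Theorem \ref{ev-a} gives $S_Nv_m\equiv2(m+1)v_m$ modulo $V_m$. As $q_m\in V_{m+1}\cap V_m^\perp$, the symmetry of $S_N$ completes the proof as before.
\end{proof}

Finally we recover the CLT of type $B_N$ from \cite{V}, again with a rate.

\begin{theorem}\label{clt-b}
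Let $t>0$ and $\delta:=\min_\alpha\ip\alpha r/\sqrt2$. There is an $N(0,S_N^{-1})$-distributed random vector $G$ such that for all $\beta>0$ and all starting points $x\in C_N^B$,
\[
E\,\Bigl\|\frac{X_{t,(\beta\nu,\beta)}}{\sqrt t}-\sqrt\beta\,r-G\Bigr\|\le\frac{N+\|x\|^2/t}{2\delta\sqrt\beta}.
\]
For every starting distribution, $X_{t,(\beta\nu,\beta)}/\sqrt t-\sqrt\beta\,r$ tends in distribution to $N(0,S_N^{-1})$ as $\beta\to\infty$.
\end{theorem}

\begin{proof}
With $\bz:=r/\sqrt2$, the equations \eqref{zeros-b} and \eqref{def-S-b} read
\[
\bz=\sum_\alpha\frac{\kappa_\alpha\,\alpha}{\ip\alpha\bz},\qquad
S_N=I+\sum_\alpha\frac{\kappa_\alpha\,\alpha\alpha^T}{\ip\alpha\bz^2}.
\]
In the proof of Theorem \ref{clt-a}, replace $k$ by $\beta$, and multiply $d_\alpha$ and the $\alpha$-th summand of $F_s$ by $\kappa_\alpha$. Then \eqref{key} and \eqref{energy} hold unchanged, and so does the norm bound in \eqref{rho}, as $\|\alpha\|\le\sqrt2$. By Theorem \ref{ev-b}, all eigenvalues of $A$ are at least $1/2$. Hence $M_0=0$, and $M_s$ has norm at most $\sqrt{s/t}$ on all of $\mathbb R^N$. So \eqref{duhamel} holds without the term $\pi_\one(x)$, and the estimate follows. The last assertion follows as in Corollary \ref{clt-a-general}.
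\end{proof}

\end{document}
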